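\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Lab}{\mathcal L}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\CS}{\overline{CS}}
\definecolor{dgreen}{RGB}{0,120,0}

\title[Cutting sequences on Bouw--M\"oller surfaces]{Cutting sequences on Bouw--M\"oller surfaces:\\ a short proof of the $\mathcal S$-adic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

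\begin{abstract}
Davis, Pasquinelli and Ulcigrai proved that the closure of the set of cutting sequences on the Bouw--M\"oller surface $S_{m,n}$ is generated by $(m-1)(n-1)$ substitutions, applied in an order dictated by a Farey-type map. We give a short proof of their theorem. We keep their renormalization through the dual surface $S_{n,m}$, but apply it to \emph{broken trajectories}, which may change direction within a sector. Their codings are dense in a Markov shift, and the substitutions can be read from an $m\times n$ array of quadrilaterals whose rows are the polygons of $S_{m,n}$ and whose columns are those of $S_{n,m}$. Helly's theorem for intervals then straightens the broken trajectories.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the characterization, due to Davis, Pasquinelli and Ulcigrai \cite{DPU}, of the sequences that code straight lines on Bouw--M\"oller surfaces. We begin with a short form of the statement. Fix integers $m,n\ge2$ with $mn\ge6$. The surface $S_{m,n}$ is glued from $m$ semi-regular polygons (see \S\ref{sec:bm}), and its pairs of glued sides are labeled by an alphabet $\Lab$. The labels met by a bi-infinite straight trajectory form its \emph{cutting sequence}. Let $\CS\subset\Lab^\Z$ be the closure of the set of these sequences.

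\begin{theorem}[{\cite[Theorem 1.1]{DPU}}]\label{thm:limit}
There are a finite alphabet $\A'$, a family of $(m-1)(n-1)$ substitutions $\sigma_\alpha$ on $\A'$, and operators $T_0,\dots,T_{2n-1}$ from words over $\A'$ to words over $\Lab$, with the following property. A sequence $w$ belongs to $\CS$ if and only if
\begin{equation}\label{eq:limit}
w=\lim_{k\to\infty}T_{s_0}\sigma_{s_1}\cdots\sigma_{s_k}(e_k)
\end{equation}
for some sequence of indices $s=(s_k)_{k\ge0}$ and some letters $e_k\in\A'$.
\end{theorem}

Both the substitutions and the operators replace each letter by a nonempty word. The limit means that every factor (finite subword) of $w$ occurs in all but finitely many of the words on the right. Equivalently, these words can be positioned so that they agree with $w$ on longer and longer blocks around the origin.

\subsection{Sturmian sequences and regular polygons}
The model for Theorem~\ref{thm:limit} is the square torus. Its non-periodic cutting sequences are the Sturmian sequences \cite{MH}, which are produced by two substitutions in an order given by the continued fraction of the slope; see \cite{Se} for the geometric picture. Smillie and Ulcigrai \cite{SU} found the analogue for regular $2n$-gons. They describe the effect of an affine automorphism on cutting sequences by a rule called \emph{derivation}, and invert it by \emph{generation} operators. Davis studied derivation on double odd-gons \cite{D13} and on Bouw--M\"oller surfaces \cite{D14}.

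\subsection{The characterization on Bouw--M\"oller surfaces}
These surfaces were discovered in \cite{BM}. Hooper \cite{H} gave their polygonal description and proved that $S_{m,n}$ and $S_{n,m}$ are affinely equivalent. The central idea of \cite{DPU}, first tried for $S_{4,3}$ in \cite{P}, is to renormalize by passing back and forth between these two surfaces.

The detailed form of the theorem uses the alphabet $\A$ of \emph{transitions}: the pairs $(rr')$ of labels met consecutively by some trajectory with direction in $(0,\pi/n)$. A word over $\A$ is \emph{admissible} if each transition ends with the label that begins the next. Let $\Ad\subset\A^\Z$ be the set of admissible sequences. The image of a bi-infinite sequence under a substitution is always taken with every choice of origin.

\begin{theorem}[{\cite[\S1.3 and \S\S8--9]{DPU}}]\label{thm:main}
The alphabet $\A$ has $3mn-2m-4n+2$ letters. In Theorem~\ref{thm:limit} one can take $\A'\supset\A$, with each $\sigma_\alpha$ restricting to a substitution on $\A$, so that the following hold.
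\begin{enumerate}
\item[(a)] A sequence $w$ belongs to $\CS$ if and only if, for some $s$,
\begin{equation}\label{eq:intersection}
w\in\bigcap_{k\ge0}T_{s_0}\sigma_{s_1}\cdots\sigma_{s_k}(\Ad).
\end{equation}
\item[(b)] If $w$ is the cutting sequence of a trajectory in direction $\theta$, then \eqref{eq:intersection} holds for every itinerary $s$ of $\theta$ under the Farey map of \S\ref{sec:farey}.
\item[(c)] If in addition $w$ is not periodic, then only one sequence $s$ satisfies \eqref{eq:intersection}, and $\theta$ is the only direction with itinerary $s$. When $m=2$, uniqueness of $s_0$ is meant modulo $n$.
\end{enumerate}
\end{theorem}

The proviso for $m=2$ is unavoidable, because a half-turn then preserves every label. The restriction to admissible sequences in \eqref{eq:intersection} is the one made in the proof in \cite{DPU}. Remark~\ref{rem:needed} shows why it is needed, and why $\A'$ is taken larger than $\A$.

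\subsection{Structure and outline of the paper}
After the background in \S\ref{sec:background}, we cut $S_{m,n}$ into an array of quadrilaterals whose transpose is the array for $S_{n,m}$ (\S\ref{sec:affine}). Every finite admissible word codes a broken trajectory (\S\ref{sec:transitions}), and renormalization acts on these codings by substitutions (\S\ref{sec:substitutions}). Consequently the $k$-th set in \eqref{eq:intersection} is the closure of the codings of broken trajectories in a certain sector $I_k$. For large $k$ this sector contains no short saddle connection (\S\ref{sec:farey}), and this allows broken trajectories to be straightened (\S\ref{sec:characterization}).

The only earlier proof we know is that of \cite{DPU}. From it we take the two-step renormalization, the alphabet of transitions, the red and green coloring, and the observation that a side of one color has a unique predecessor of the other. We do not need its Hooper diagrams, hats and stairs, derivation diagrams, generation operators, or classification of the words fixed by renormalization. Our quadrilaterals correspond to the faces of Hooper's augmented grid graph, and their dimensions are his cylinder widths \cite{H}. Broken trajectories are a flat version of Thurston's curves carried by a train track. The principle that saddle connections control which words occur is well known; see \cite{CHT,DU,H2}. The only results on translation surfaces that we quote are the two standard facts in \S\ref{sec:trajectories}.

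\section{Background}\label{sec:background}

We introduce broken trajectories, then define the surfaces and record their symmetries.

\subsection{Straight and broken trajectories}\label{sec:trajectories}
Consider a connected surface glued by translations from finitely many convex polygons. A \emph{trajectory} is a bi-infinite straight path that avoids the vertices. A \emph{saddle connection} is a straight segment from a vertex to a vertex with no vertex in between. We use the following facts; see \cite{MT}, and \cite{K} for the second.
\begin{enumerate}
\item[(F1)] There are finitely many saddle connections of length less than any given bound.
\item[(F2)] In a direction with no saddle connection, every trajectory is dense.
\end{enumerate}
The second is needed only for Theorem~\ref{thm:main}(c). Affine homeomorphisms are required to match the vertex sets, and they act on vectors and directions through their derivatives.

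\begin{definition}
A \emph{sector} is an open interval of directions of length less than $\pi$, which we identify with the corresponding open convex cone. A \emph{broken trajectory in} a sector $I$ is a bi-infinite polygonal path that avoids the vertices, has finitely many corners, and has all its directions in $I$.
\end{definition}

We only use sectors that contain no direction of a side. Each side is then crossed in a sense that depends only on the sector. A path \emph{reads} a word if that word is a factor of its cutting sequence. Let $\Omega(I)$ be the closure of the set of cutting sequences of broken trajectories in $I$.

To \emph{unfold} a path is to lay out in the plane the chain of polygons it visits. By convexity of $I$, every chord of an unfolded broken trajectory in $I$ lies in $I$. There are countably many finite chains, so among the lines through a given regular point, or in a given direction, only countably many hit a vertex. We can therefore prolong finite paths to bi-infinite ones, after a small perturbation if necessary.

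\subsection{Bouw--M\"oller surfaces}\label{sec:bm}
Identify the plane with $\mathbb C$ and put
\[
\zeta=e^{\pi\sqrt{-1}/n},\qquad \omega=e^{\pi\sqrt{-1}/m},\qquad
a_i=\frac{\sin(i\pi/m)}{\sin(\pi/m)},\qquad b_j=\frac{\sin(j\pi/n)}{\sin(\pi/n)}.
\]

\begin{definition}
For $0\le i<m$, let $P_i$ be the convex polygon with vertices $p_l$, $l\in\Z/2n\Z$, whose \emph{side $l$} is
\[
p_l-p_{l-1}=(-1)^ic_l\,\zeta^l,\qquad
c_l=\begin{cases}a_i&\text{if } l\equiv i \pmod 2,\\ a_{i+1}&\text{otherwise.}\end{cases}
\]
For $1\le i<m$ and $l\equiv i\pmod2$, glue side $l$ of $P_{i-1}$ to side $l$ of $P_i$ and label this pair $(i,l)$. The resulting surface is $S=S_{m,n}$, and $\Lab$ is the set of labels.
\end{definition}

Up to scale and the order of the polygons, this is the presentation in \cite{H}. Since $a_0=a_m=0$, the two end polygons are regular $n$-gons. Let $d$ be the largest diameter of the $P_i$. A star marks objects attached to the \emph{dual surface} $S^*=S_{n,m}$.

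\begin{convention}\label{conv}
Sides of length zero are never crossed. A polygon that collapses to a segment, such as $P_0$ when $n=2$, still has two sides. A transverse path enters by one and at once leaves by the other, and both crossings are recorded.
\end{convention}

Let $\Sigma_h=(h\pi/n,(h+1)\pi/n)$ for $0\le h<2n$. If $i$ is even, a path with directions in $\Sigma_0$ enters $P_i$ by one of the sides $0,-1,\dots,1-n$ and leaves by one of the sides $1,\dots,n$. If $i$ is odd, the two lists are exchanged.

\subsection{Symmetries}
For every integer $h$, the polygon $P_i$ has an axis of symmetry perpendicular to $\zeta^h$, and the reflection in it exchanges sides $l$ and $2h-l$. This gives the following rule.
\begin{enumerate}
\item[(R)] A line in direction $\zeta^h$ that enters $P_i$ through the interior of side $l$ leaves through the interior of side $2h-l$.
\end{enumerate}
So a trajectory in direction $\zeta^h$ alternates between two labels. The return map to either side is a translation of that side onto itself, hence the identity. Thus the direction $\zeta^h$ is \emph{periodic}: its trajectories are closed and fill finitely many cylinders bounded by saddle connections.

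\begin{lemma}\label{lem:symmetry}
There are isometric affine automorphisms $\phi_0=\mathrm{id},\phi_1,\dots,\phi_{2n-1}$ of $S$ that permute the polygons and satisfy $\phi_h\Sigma_0=\Sigma_h$, with $D\phi_{h+n}=-D\phi_h$ for $0\le h<n$.
\end{lemma}

\begin{proof}
The chain of polygons and its gluings can be rebuilt from $P_0$. Indeed, $P_i$ is the equiangular $2n$-gon whose alternate sides fit the free sides of $P_{i-1}$ and whose other sides have length $a_{i+1}$. Since $a_i=a_{m-i}$, the same rule rebuilds the chain from $P_{m-1}$. Hence every orthogonal map taking $P_0$ to a translate of $P_0$ or $P_{m-1}$ induces an automorphism that permutes the polygons.

The side vectors of $P_0$ are the odd powers of $\zeta$. Those of $P_{m-1}$ are the powers whose exponent has the parity of $(m-1)(n+1)$. Unless $m$ and $n$ are both even, these are the even powers, and all $4n$ symmetries of the set $\{\zeta^l\}$ are available. If both are even, we use the symmetries of $P_0$. They include the half-turn and the reflections in all the lines $\R\zeta^l$, so they permute the sectors transitively.
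\end{proof}

Unless $m$ and $n$ are both even, we take $\phi_1,\dots,\phi_{n-1}$ to be reflections, as in \cite{DPU}. If both are even, the reflections for even $h$ do not preserve the family of polygons, and rotations take their place.

\section{Affine equivalence of $S_{m,n}$ and $S_{n,m}$}\label{sec:affine}

We now prove Hooper's equivalence in a form that displays both families of polygons at once. Cut each $P_i$ along the chords $p_{-j}p_j$, $0<j<n$. This produces the \emph{tiles}
\[
Q_{ij}=\text{the quadrilateral }p_j\,p_{j+1}\,p_{-j-1}\,p_{-j}\text{ in }P_i,\qquad 0\le i<m,\quad 0\le j<n,
\]
some of which degenerate to triangles or segments. Convention~\ref{conv} applies to them. Call the sides of the $P_i$ \emph{red} and the chords \emph{green}. The red sides of $Q_{ij}$ are sides $-j$ and $j+1$ of $P_i$. We place $Q_{ij}$ in row $i$ and column $j$ of an $m\times n$ grid, as in Figure~\ref{fig:grid}.

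\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5,baseline=(current bounding box.center)]
\draw[red,thick] (0,0)--(1.414,0)--(1.914,0.866)--(1.207,2.091)--(0.207,2.091)--(-0.5,0.866)--cycle;
\draw[dgreen,thick] (0,0)--node[fill=white,inner sep=1pt]{\small C}(1.914,0.866);
\draw[dgreen,thick] (-0.5,0.866)--node[fill=white,inner sep=1pt]{\small F}(1.207,2.091);
\draw[dotted] (-0.5,0.866)--(1.914,0.866);
\draw[dotted] (0,0)--(1.207,2.091);
\node[below left] at (0,0) {$p_{-1}$};
\node[below right] at (1.414,0) {$p_0$};
\node[right] at (1.914,0.866) {$p_1$};
\node[above right] at (1.207,2.091) {$p_2$};
\node[above left] at (0.207,2.091) {$p_3$};
\node[left] at (-0.5,0.866) {$p_{-2}$};
\foreach \x/\y/\t in {0.7/-0.15/6,1.8/0.36/7,1.7/1.55/5,0.7/2.24/9,-0.29/1.55/4,-0.39/0.36/8}
 \node[red] at (\x,\y) {\small\t};
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[baseline=(current bounding box.center)]
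\draw[dashed,gray] (0,0) rectangle (3,-4);
\foreach \y in {1,2,3} \draw[red,thick] (0,-\y)--(3,-\y);
\foreach \x in {1,2} \draw[dgreen,thick] (\x,0)--(\x,-4);
\foreach \x/\y/\t in {0.5/1/1,1.5/1/2,2.5/1/3,0.5/2/6,1.5/2/5,2.5/2/4,0.5/3/7,1.5/3/8,2.5/3/9}
 \node[text=red,fill=white,inner sep=1pt] at (\x,-\y) {\small\t};
\foreach \x/\y/\t in {1/0.5/A,1/1.5/B,1/2.5/C,1/3.5/D,2/0.5/H,2/1.5/G,2/2.5/F,2/3.5/E}
 \node[text=dgreen,fill=white,inner sep=1pt] at (\x,-\y) {\small\t};
\end{tikzpicture}
\caption{Left: the polygon $P_2$ of $S_{4,3}$, cut into three tiles. Right: the gluing pattern of all twelve tiles, with $Q_{00}$ at the top left. Dashed edges stand for sides of length zero. Red sides are numbered as in \cite{DPU}.}\label{fig:grid}
\end{figure}

For $0\le\mu\le m$ and $0\le\nu\le n$, set
\[
z_{\mu\nu}=\begin{cases}(-1)^\mu a_\mu b_\nu\,\zeta&\text{if }\mu+\nu\text{ is even},\\ (-1)^\mu a_\mu b_\nu&\text{if }\mu+\nu\text{ is odd}.\end{cases}
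\]

\begin{lemma}\label{lem:tiles}
Up to translation, the vertices of $Q_{ij}$ are the points $(-1)^{i+j+1}z_{\mu\nu}$, where $(\mu,\nu)$ runs around the corners of the square $[i,i+1]\times[j,j+1]$. Tiles are glued along the sides that correspond to common edges of their squares. No vector joining the two green sides of a tile lies in $\Sigma_0$.
\end{lemma}

\begin{proof}
We have $b_j=\zeta^{j-1}+\zeta^{j-3}+\dots+\zeta^{1-j}$. Summing sides $1-j,\dots,j$ of $P_i$ therefore gives
\[
p_j-p_{-j}=(-1)^ib_j(c_{j+1}+c_j\zeta).
\]
Also $b_j+\zeta^{j+1}=b_{j+1}\zeta$ and $b_j\zeta+\zeta^{-j}=b_{j+1}$. So, after a translation,
\begin{equation}\label{eq:tile}
(p_j,\ p_{j+1},\ p_{-j-1},\ p_{-j})=(-1)^i\,(c_{j+1}b_j,\ \ c_{j+1}b_{j+1}\zeta,\ \ -c_jb_{j+1},\ \ -c_jb_j\zeta).
\end{equation}
Here $(c_j,c_{j+1})$ is $(a_i,a_{i+1})$ if $i+j$ is even, and $(a_{i+1},a_i)$ otherwise. Substituting gives the first claim.

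The chord shared by $Q_{i,j-1}$ and $Q_{ij}$ joins the two vertices with $\nu=j$. The red side shared by $Q_{i-1,j}$ and $Q_{ij}$ is the side $l\in\{-j,j+1\}$ with $l\equiv i \pmod 2$, and it joins the two vertices with $\mu=i$. This is the second claim.

By \eqref{eq:tile}, in the real basis $(1,\zeta)$ one green side lies in the closed second quadrant and the other in the closed fourth. A vector joining them cannot lie in the open first quadrant, which is $\Sigma_0$.
\end{proof}

Let $\gamma$ be the real linear map with $\gamma(1)=-1$ and $\gamma(\omega)=\zeta$.

\begin{proposition}\label{prop:dual}
There is an affine homeomorphism $\Psi\colon S^*\to S$ with derivative $\gamma$ that maps the polygons of $S^*$ to the columns of the grid, and their sides to the green sides.
\end{proposition}

\begin{proof}
Exchanging $m$ and $n$ exchanges $a$ with $b$ and $\zeta$ with $\omega$, so $\gamma(z^*_{\nu\mu})=z_{\mu\nu}$. By Lemma~\ref{lem:tiles}, $\gamma$ maps $Q^*_{ji}$ to $Q_{ij}$ and respects all the gluings.
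\end{proof}

\section{Transitions}\label{sec:transitions}

If a broken trajectory $c$ in $\Sigma_0$ crosses two sides in succession, they form a transition, since the chord between the two crossings lies in $\Sigma_0$. Listing these transitions gives the \emph{transition sequence} $t(c)\in\Ad$. We show that such sequences are dense in $\Ad$.

\begin{example}
On $S_{4,3}$ the transitions are the twelve ordered pairs of red labels that are horizontal neighbors in the grid of Figure~\ref{fig:grid}, together with $(16),(67),(85),(52),(34),(49)$.
\end{example}

\begin{proposition}\label{prop:markov}
Every finite admissible word occurs in $t(c)$ for some broken trajectory $c$ in $\Sigma_0$. There are $3mn-2m-4n+2$ transitions.
\end{proposition}

\begin{proof}
Fix $P_i$. After shifting the side numbers by $n$ if $i$ is odd, its entrance sides are the sides $-j$, $0\le j<n$. Let $x$ be an interior point of side $-j$. By (R), the ray from $x$ in direction $1$ leaves through the interior of side $j$, except that for $j=0$ it runs along the boundary to the start of side $1$. The ray in direction $\zeta$ leaves through the interior of side $j+2$, except that for $j=n-1$ it runs to the end of side $n$. So the rays from $x$ with directions in $\Sigma_0$ reach exactly the sides of positive length with numbers in
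\[
\{j,j+1,j+2\}\cap\{1,\dots,n\}.
\]
This set does not depend on $x$. We can therefore follow any finite admissible word one segment at a time, and then prolong the path by two rays.

An inner polygon contributes $3n-2$ transitions. In an end polygon only sides of one parity are present. Its transitions go from $-j$ to $j$ with $1\le j\le n-1$, or from $-j$ to $j+2$ with $1\le j+1\le n-1$, where $j$ has that parity. There are $n-1$ of these, so the total is $(m-2)(3n-2)+2(n-1)=3mn-2m-4n+2$.
\end{proof}

\section{Substitutions}\label{sec:substitutions}

Put $\Psi_h=\Psi\circ\phi_h^*\colon S^*\to S$ for $1\le h<m$. The map $\gamma$ sends the interval of directions $(\pi/m,\pi)$ onto $\Sigma_0$. Hence the $m-1$ sectors $\Psi_h\Sigma_0^*=\gamma\Sigma_h^*$ partition $\Sigma_0$, up to endpoints. We describe the action of $\Psi_h$ on transition sequences, first in an example.

\begin{example}
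Let $(m,n)=(4,3)$ and $h=3$, and name the sides of $S^*$ after their images under $\Psi$ in Figure~\ref{fig:grid}. The reflection $\phi_3^*$ exchanges A with B, C with D, and F with G. If a path crosses B and then C, its image crosses A and then D. The image reaches A from the tile $Q_{01}$, which it entered by side $2$, and then descends the left column through $1,6,7$. So the transition $(\mathrm{BC})$ is replaced by $(21)(16)(67)$.
\end{example}

\begin{proposition}\label{prop:substitution}
For $1\le h<m$ there is a map $\tau_h$ from $\A^*$ to nonempty words over $\A$ such that
\[
t(\Psi_hc)=\tau_h(t(c))
\]
for every broken trajectory $c$ in $\Sigma_0^*$ on $S^*$. If $c$ is closed, the same holds for the cyclic words read in one turn.
\end{proposition}

\begin{proof}
The map $\Psi_h$ sends the sides of $S^*$ bijectively to the green sides. So a transition $e$ of $c$ specifies two green sides $g,g'$ that $\Psi_hc$ crosses in succession. The directions of $\Psi_hc$ lie in $\gamma\Sigma_h^*\subset\Sigma_0$. Hence each side, red or green, is crossed in a sense that depends only on $h$.

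By the last claim of Lemma~\ref{lem:tiles}, when $\Psi_hc$ leaves a tile by $g$, it must have entered that tile by a red side. Of the two red sides $-j$ and $j+1$ of a tile, only one is an entrance for $\Sigma_0$. Thus the side crossed just before $g$ is a red side $\rho(g)$ that depends only on $g$ and $h$.

Between $g$ and $g'$ the path stays in one column. Consecutive tiles of that column are separated by a single red side, which can be crossed in only one sense. So the path crosses, in order, exactly the red sides $r_1,\dots,r_q$ that lie between the tile entered by $g$ and the tile left by $g'$. By the previous paragraph, $q\ge1$ and $r_q=\rho(g')$. Define
\[
\tau_h(e)=(\rho(g)\,r_1)(r_1r_2)\cdots(r_{q-1}r_q).
\]
This word depends only on $e$ and $h$, and it lists the transitions of $\Psi_hc$ from $\rho(g)$ to $\rho(g')$. Concatenating over the transitions of $c$ proves both claims.
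\end{proof}

Exchanging $m$ and $n$ gives maps $\Psi^*_{h'}\colon S\to S^*$ and $\tau^*_{h'}$ for $1\le h'<n$.

\begin{definition}\label{def:sigma}
For each of the $(m-1)(n-1)$ pairs $\alpha=(h,h')$, define an automorphism of $S$ and a substitution on $\A$ by
\[
\Phi_\alpha=\Psi_h\circ\Psi^*_{h'},\qquad \sigma_\alpha=\tau_h\circ\tau^*_{h'}.
\]
For $0\le h<2n$, let $T_h$ replace each transition $(rr')$ by the label of the side $\phi_h(r)$.
\end{definition}

\section{The Farey map}\label{sec:farey}

We next iterate these maps. For an index sequence $s=(s_0,s_1,\dots)$, where $0\le s_0<2n$ and the other entries are pairs $\alpha$, write
\[
F_k=\phi_{s_0}\Phi_{s_1}\cdots\Phi_{s_k},\qquad
W_k=T_{s_0}\sigma_{s_1}\cdots\sigma_{s_k},\qquad
I_k=I_k(s)=F_k\Sigma_0 .
\]

\subsection{Itineraries and sectors}
The sectors $\Phi_\alpha\Sigma_0$ partition $\Sigma_0$ up to endpoints. So the $I_k$ are nested, and for each $k$ the possible sectors $I_k$ partition the circle up to endpoints. The \emph{Farey map} $\mathcal F$ acts on the directions in $\Phi_\alpha\Sigma_0$ by $\Phi_\alpha^{-1}$. When the normalizing symmetries are reflections, this is the Farey map of \cite{DPU}, whose flip-and-shear matrix is a positive multiple of $\gamma^{-1}$.

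A direction $\theta$ lies in $I_k$ exactly when the $\mathcal F$-orbit of $\phi_{s_0}^{-1}\theta$ begins in the branches $s_1,\dots,s_k$. We call $s$ an \emph{itinerary} of $\theta$ if $\theta\in\overline{I_k(s)}$ for all $k$. Every direction has an itinerary. It is unique unless $\theta$ is an endpoint of one of the sectors. Such endpoints are periodic directions, being images of $1$ or $\zeta$ under an affine automorphism.

The map $F_k$ is a bijection from broken trajectories in $\Sigma_0$ to broken trajectories in $I_k$. By Proposition~\ref{prop:substitution}, the cutting sequence of $F_kc$ is $W_k(t(c))$. By Proposition~\ref{prop:markov}, the sequences $t(c)$ are dense in $\Ad$. Finally, $W_k(\Ad)$ is closed, since it is a finite union of shifts of a continuous image of a compact set. Therefore
\begin{equation}\label{eq:key}
W_k(\Ad)=\Omega(I_k).
\end{equation}

\subsection{Saddle connections}
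The next lemma is the usual descent argument for the Euclidean algorithm.

\begin{lemma}\label{lem:descent}
Let $L>0$. For all large $k$, no saddle connection of length at most $L$ has its direction in $I_k$.
\end{lemma}

\begin{proof}
For $x,y>0$ we have
\[
|\gamma^{-1}(x+y\zeta)|^2=x^2+y^2-2xy\cos\frac\pi m<x^2+y^2+2xy\cos\frac\pi n=|x+y\zeta|^2 .
\]
So each $\Psi_h^{-1}$ strictly shortens the vectors of $\Sigma_0$. The same holds on the dual surface, so $\Phi_\alpha^{-1}$ strictly shortens the vectors of $\Phi_\alpha\Sigma_0$. If a saddle connection $\delta$ of length at most $L$ has its direction in $I_k$, then $F_0^{-1}\delta,\dots,F_k^{-1}\delta$ are saddle connections of strictly decreasing lengths, all at most $L$. By (F1), this bounds $k$.
\end{proof}

\section{Characterization of cutting sequences}\label{sec:characterization}

In view of \eqref{eq:key}, it remains to pass from broken trajectories to straight ones. We do this first and then deduce the two theorems.

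\subsection{Straightening}

\begin{lemma}\label{lem:straight}
Let a word $v$ of length $q$ be read by a broken trajectory in a sector $I\subset\Sigma_h$. Suppose that no saddle connection of length at most $qd$ has its direction in $I$. Then in every direction of $I$ there is a trajectory that reads $v$.
\end{lemma}

\begin{proof}
Unfold the piece that reads $v$. It crosses open segments $E_1,\dots,E_q$, the interiors of the sides, at points $x_1,\dots,x_q$. For a unit vector $\xi\in I$, the lines in direction $\xi$ that cross $E_i$ are parametrized by the nonempty open interval
\[
J_i(\xi)=\{\det(\xi,x):x\in E_i\},
\]
whose endpoints vary continuously with $\xi$. For every $\xi\in I$, the segment $E_i$ is an entrance and $E_{i+1}$ an exit of the convex polygon between them. So if a line in direction $\xi$ meets the closures of $E_i,\dots,E_j$, it meets them in this order and stays in the chain of polygons in between. This part of the line has length at most $(j-i)d$.

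We prove by induction on $j-i$ that $J_i(\xi)\cap J_j(\xi)\neq\emptyset$ for all $i<j$ and all $\xi\in I$. It holds for at least one $\xi\in I$, namely the direction of $x_j-x_i$, or any direction if $x_j=x_i$. If it fails for another, then by continuity there is a $\xi\in I$ for which the two intervals are disjoint but share an endpoint $y$. By induction, each of $J_{i+1}(\xi),\dots,J_{j-1}(\xi)$ meets both intervals, and so contains $y$.

The line $\det(\xi,\cdot)=y$ thus passes through an endpoint of $E_i$, crosses $E_{i+1},\dots,E_{j-1}$, and passes through an endpoint of $E_j$. Seen along any direction of $I$, one of these two points is a left endpoint and the other a right endpoint. They are distinct, since otherwise $J_i$ and $J_j$ would be disjoint throughout $I$. The segment between them is a saddle connection in direction $\xi$ of length at most $qd$, contrary to the hypothesis.

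Finitely many open intervals that meet pairwise have an open interval in common (Helly's theorem on the line). All but countably many of the corresponding lines extend to trajectories, and these read $v$.
\end{proof}

Combining Lemmas~\ref{lem:descent} and~\ref{lem:straight} gives the following.

\begin{corollary}\label{cor:straight}
Fix an index sequence $s$ and a word $v$. For all large $k$, if $v$ is read by a broken trajectory in $I_k$, then it is read by a trajectory in every direction of $I_k$.
\end{corollary}

\subsection{The $\mathcal S$-adic characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
By \eqref{eq:key}, condition \eqref{eq:intersection} says that $w\in\Omega(I_k)$ for every $k$. If it holds, Corollary~\ref{cor:straight} shows that every factor of $w$ is read by a trajectory, so $w\in\CS$.

Now let $w$ be a cutting sequence in direction $\theta$, and let $s$ be an itinerary of $\theta$. Each factor of $w$ is read in all directions close to $\theta$, hence in some direction of $I_k$. So $w\in\Omega(I_k)$ for every $k$, which proves (b).

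In particular, for each $k$ the finitely many closed sets $\Omega(I_k)$ cover the cutting sequences, and hence cover $\CS$. Since $\Omega(I_{k+1})\subset\Omega(I_k)$, K\"onig's lemma gives, for each $w\in\CS$, one sequence $s$ with $w\in\Omega(I_k(s))$ for all $k$. This completes (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\xi\in\Sigma_0$ be a common endpoint of two of the sectors $\Phi_\alpha\Sigma_0$. It is a periodic direction. For each of its finitely many cylinders, choose a word $u$ that lists the transitions made in one turn. Let $\A'$ consist of $\A$ and one new letter $[u]$ for each cylinder, and put
\[
\sigma_\alpha([u])=\sigma_\alpha(uu),\qquad T_h([u])=T_h(uu).
\]

For each $e\in\A'$, the word $W_k(e)$ is the image of an admissible word, so it is read by a broken trajectory in $I_k$. By Corollary~\ref{cor:straight}, any limit \eqref{eq:limit} therefore lies in $\CS$.

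Conversely, let $w\in\CS$, choose $s$ as in \eqref{eq:intersection}, and let $v=w_{-r}\cdots w_r$. By Corollary~\ref{cor:straight}, for all large $k$ the word $v$ is read by a trajectory in direction $F_k\xi\in I_k$. This trajectory lies in the image of one of our cylinders, so it is closed and reads some $W_k(u)$ in one turn. One turn has length at most $d\,|W_k(u)|$, and it is at least as long as a saddle connection on the boundary of its cylinder. By Lemma~\ref{lem:descent}, $|W_k(u)|\ge|v|$ for all $k$ beyond some $k_r$. Then $v$ is a factor of $W_k(uu)=W_k([u])$. Take the $k_r$ increasing, and let $e_k$ be this letter $[u]$ for $k_r\le k<k_{r+1}$. This gives \eqref{eq:limit}.
\end{proof}

\subsection{Direction recognition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $w$ is not periodic, $\theta$ is not an endpoint of any of the sectors. So it has a unique itinerary $s$, and $\theta\in I_k(s)$ for all $k$. By Lemma~\ref{lem:descent} there is no saddle connection in direction $\theta$. By (F2), every label occurs in $w$.

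Let $s'$ satisfy \eqref{eq:intersection}, and let $\theta'$ be any point of the nonempty set $\bigcap_k\overline{I_k(s')}$. By Corollary~\ref{cor:straight}, each factor $v$ of $w$ is read by trajectories with directions arbitrarily close to $\theta'$.

Suppose that $m\ge3$. A long central factor $v$ contains two consecutive labels $(i,l)$ and $(i\pm1,l')$. Only one polygon carries both, so $v$ determines the whole chain of polygons crossed. The displacement vectors of any two segments that read $v$, from first crossing to last, therefore differ by at most $2d$. Letting $v$ grow gives $\theta'=\theta$. So $s'$ is an itinerary of $\theta$, whence $s'=s$, and $\theta$ is the only direction with this itinerary.

If $m=2$, then $v$ determines the chain up to exchanging $P_0$ and $P_1=-P_0$, which turns the chain by $\pi$. The same argument gives $\theta'\in\{\theta,\theta+\pi\}$. Since $D\phi_{h+n}=-D\phi_h$, the itineraries of these two directions differ only by adding $n$ to $s_0$, modulo $2n$.
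\end{proof}

\begin{remark}\label{rem:needed}
With the substitutions of Definition~\ref{def:sigma}, the letters of $\A$ alone do not suffice in \eqref{eq:limit}. On $S_{4,3}$, take trajectories through the midpoint of the horizontal side $9$ with directions decreasing to $0$. Their cutting sequences converge to
\[
w=\cdots5454\,9\,8787\cdots.
\]
Long central factors of $w$ are read only in small positive directions. By Corollary~\ref{cor:straight}, this forces $s=(0,\alpha,\alpha,\dots)$ with $\alpha=(3,2)$. The rule of Proposition~\ref{prop:substitution} gives
\[
\sigma_\alpha(98)=(54)(49)(98),\qquad\sigma_\alpha(54)=(54),\qquad\sigma_\alpha(49)=\sigma_\alpha(45)=(45),
\]
and the label $9$ occurs in the image of no other transition. So for $e\in\A$ and $k\geq1$, the label $9$ can occur in $T_0\sigma_\alpha^k(e)$ only as the last letter, and $w$ is not a limit of such words. The same example shows that $\Ad$ cannot be replaced by $\A^\Z$ in \eqref{eq:intersection}: the constant sequence $\cdots(54)(54)\cdots$ is fixed by $\sigma_\alpha$, but $\cdots555\cdots\notin\CS$.
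\end{remark}

\end{document}
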